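\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GPA}{\mathcal{GPA}}
\newcommand{\TLJ}{\mathcal{TLJ}}
\newcommand{\bbC}{\mathbb C}
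\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\act}{\vartriangleleft}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Ws}{\mathrm W^*}
\setlist[enumerate]{label={\rm(\arabic*)}}

\title{The module embedding theorem via measured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coles, Huston, Penneys, and Srinivas embedded a finite depth subfactor planar algebra in the graph planar algebra of any of its semisimple pivotal modules, and Chen extended this to infinite depth.
We remove both semisimplicity and pivotality.
Modules of type I are classified by embeddings in planar algebras of weighted measured graphs, and every module gives an embedding in the usual planar algebra of an abelian cover of its fusion graph.
We prove that a subfactor planar algebra has finite depth if and only if all its type I modules are pivotal.
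We also show that the cover is unnecessary when dimensions grow subexponentially, but is needed for an amenable planar algebra of index $3+2\sqrt2$.
\end{abstract}

\section{Introduction}

A subfactor planar algebra \cite{Jon99} is often easiest to study inside the planar algebra of a bipartite graph \cite{Jon00}, where its generators become explicit functions on loops.
This is how the extended Haagerup subfactor was constructed \cite{BMPS}.
Such embeddings are known to exist for:
\begin{itemize}
\item the principal graph, in finite depth \cite{JP11} and in any depth \cite{MW},
\item the fusion graph of a pivotal module in finite depth \cite{GMPPS,CHPS}, where these are the only embeddings \cite{GMPPS}, and
\item the fusion graph of a pivotal module in any depth \cite{Che24}.
\end{itemize}
The most general of these results reads as follows.

\begin{thm}[{\cite[Thm.~C]{CHPS}, \cite[Thm.~C and \S6]{Che24}}]\label{thm:known}
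Let $\cQ_\bullet$ be a subfactor planar algebra, and let $\cM$ be an indecomposable semisimple pivotal module with fusion graph $\Gamma$ and vertex weighting $\mu$.
Then $\cQ_\bullet$ embeds in the graph planar algebra $\GPA(\Gamma,\mu)_\bullet$.
\end{thm}

In terms of the Markov tower of $\cM$, semisimplicity says that the algebras are finite dimensional, and pivotality says that the tower has a trace.
It is observed in \cite[Rem.~3.5]{CHPS} that infinite dimensional towers would require a measure-theoretic principal graph.
In this article, we drop both hypotheses, and we study when pivotality is automatic.

Throughout, $\cQ_\bullet$ is a subfactor planar algebra of arbitrary depth with loop parameter $d$, and $(\cC,X)$ is its unitary $2\times2$ multitensor category with its generator.
A \emph{type I module} is a right $\cC$-module structure on the category of Hilbert space modules over a type I von Neumann algebra, everything being separable (Definition \ref{def:module}).
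The center may be diffuse, and no trace is assumed.

A \emph{weighted measured graph of modulus $d$} is a bipartite graph $\Gamma$ on a measure space, with positive weights on its oriented edges satisfying
\begin{equation}\label{eq:fair}
w(e)w(\bar e)=1
\qquad\text{and}\qquad
\sum_{s(e)=v}w(e)=d.
\end{equation}
In the countable case, these are the fair and balanced graphs of \cite{DY15}; see also \cite{MW}.
The planar algebra $\GPA(\Gamma,w)_\bullet$ consists of the bounded measurable functions on the loops \emph{of total weight one}.
When $\Gamma$ is countable and $w(e)=\mu(t(e))/\mu(s(e))$, it is Jones' $\GPA(\Gamma,\mu)_\bullet$.

\begin{thmalpha}[Module embedding]\label{thm:A}
Every type I module has a weighted measured fusion graph $(\Gamma,w)$ of modulus $d$, and determines a planar $\dag$-algebra embedding $\Phi:\cQ_\bullet\hookrightarrow\GPA(\Gamma,w)_\bullet$.
This gives a bijection between:
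\begin{enumerate}
\item equivalence classes of type I modules, and
\item gauge equivalence classes of triples $(\Gamma,w,\Phi)$, where $(\Gamma,w)$ is a weighted measured graph of modulus $d$ and $\Phi:\cQ_\bullet\hookrightarrow\GPA(\Gamma,w)_\bullet$ is a planar $\dag$-algebra embedding.
\end{enumerate}
\end{thmalpha}

For semisimple modules, the proof combines the method of \cite{GMPPS} with the description of Temperley-Lieb-Jones modules in \cite{DY15,Che24}.
In general, the graph must first be extracted from the module, which we do in \S\ref{sec:fusion}.

A module $\Cs$ category of any kind also has a discrete fusion graph, whose vertices are its irreducible representations (\S\ref{sec:covers}).
For a semisimple module this is the usual fusion graph.
We thus get a statement with no hypothesis on the module.

\begin{coralpha}\label{cor:B}
Let $\Gamma$ be a connected component of the discrete fusion graph of any nonzero right $\cC$-module $\Cs$ category.
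Then $\Gamma$ has a weighting $w$ and a Galois cover $\widetilde\Gamma$ with a vertex weighting $\mu$, whose deck group $\Lambda$ is a subgroup of $\bbR_{>0}$, such that
\[
\cQ_\bullet\hookrightarrow\GPA(\Gamma,w)_\bullet\cong\GPA(\widetilde\Gamma,\mu)_\bullet^{\Lambda}.
\]
For an indecomposable semisimple module, $\widetilde\Gamma=\Gamma$ if and only if the module is pivotal.
\end{coralpha}

The graph $\widetilde\Gamma$ is the tracial cover which C.~Jones and McGovern introduced for Temperley-Lieb-Jones modules \cite{JM25}.

Our next theorem identifies exactly the planar algebras for which a trace on a type I module comes for free.
It shows that Theorem \ref{thm:A} covers new modules for \emph{every} planar algebra of infinite depth.

\begin{thmalpha}\label{thm:C}
The following are equivalent:
\begin{enumerate}
\item $\cQ_\bullet$ has finite depth,
\item every type I module is pivotal, and
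\item every indecomposable type I module is semisimple.
\end{enumerate}
\end{thmalpha}

One may still hope that among semisimple modules, the word `pivotal' can simply be deleted from Theorem \ref{thm:known}.
For $\TLJ(d)$ with $d>2$ this fails, because finite fusion graphs can have norm less than $d$ \cite{DY15}.
This obstruction disappears when $\cQ_\bullet$ is \emph{amenable}, i.e., when its principal graph has norm $d$ (Lemma \ref{lem:norm}).
Nevertheless, amenability is not enough.
Following Pinzari \cite{Pin11}, for an object $Y$ in the even part $\cC_{++}$ we set
\[
D(Y):=\lim_{k\to\infty}\max\{d(Z): Z\text{ is a simple summand of }Y^{\otimes k}\}^{1/k},
\]
where $d(Z)$ is the quantum dimension.
The limit exists by submultiplicativity.

\begin{thmalpha}\label{thm:D}\mbox{}
\begin{enumerate}
\item If $D(Y)=1$ for every simple $Y\in\cC_{++}$, for example if $d\leq2$, then every semisimple module is pivotal.
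\item There is an amenable subfactor planar algebra of index $3+2\sqrt2$ and an indecomposable semisimple module, with fusion graph $\Gamma$, such that the planar algebra does not embed in $\GPA(\Gamma,\mu)_\bullet$ for any vertex weighting $\mu$.
\item To each infinite finitely generated group $B$ is associated a wreath product subfactor planar algebra with $D(X\otimes\overline X)>1$.
All its semisimple modules are pivotal if and only if $B$ is a torsion group.
\end{enumerate}
\end{thmalpha}

Part (1) adapts Pinzari's theorem on ergodic actions of compact quantum groups \cite[Thm.~4.8]{Pin11}, and uses her idea of passing to tensor powers.
The index in (2) is the least possible among reducible planar algebras.
We do not obtain an intrinsic characterization of the planar algebras whose semisimple modules are all pivotal.
By (3), subexponential growth of the dimensions along the principal graph is not necessary, and any characterization must recognize torsion groups.

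\section{Modules and measured graphs}

\subsection{Unitary multitensor categories and their modules}

We use the correspondence between $\cQ_\bullet$ and $(\cC,X)$ recalled in \cite[\S2.1]{CHPS}.
We take $\cC$ strict, and write $1_\cC=1_+\oplus1_-$ with $X\in\cC_{+-}$.
Let $X_{n,+}$ and $X_{n,-}$ be the alternating tensor powers of length $n$ beginning with $X$ and $\overline X$ respectively, so that $\cQ_{n,\pm}=\End(X_{n,\pm})$.
These objects form a full subcategory $\cC_X$, whose completion under direct sums and subobjects is $\cC$.
The balanced \emph{cups}
\[
r_+:1_+\to X\otimes\overline X,\qquad r_-:1_-\to\overline X\otimes X
\]
and their adjoints satisfy the zig-zag equations, and $r_\pm^\dag r_\pm=d$.
The left and right transposes of a morphism of $\cC_X$ agree.
We write $\Tr$ for the non-normalized trace on $\cQ_{n,\pm}$, so the trace of a projection is the quantum dimension of its image.

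We will need the following form of the Pimsner-Popa inequality; compare \cite{LR97}.

\begin{lem}\label{lem:PP}
Let $m=m\act1_+$ be an object of a right $\cC$-module $\Cs$ category.
For $x\in\End(m\act X)$, put $\tau(x):=(1\act r_+^\dag)(x\act1_{\overline X})(1\act r_+)\in\End(m)$.
Then $\tau(1)=d$, and
\[
x\leq d\cdot\tau(x)\act1_X\qquad\text{for all }x\geq0.
\]
The same holds with the shadings reversed, and for left modules.
\end{lem}
\begin{proof}
Let $y:=(x^{1/2}\act1_{\overline X\otimes X})(1_m\act r_+\act1_X)$.
Then $y^\dag y=\tau(x)\act1_X$, and the zig-zag equation gives $x^{1/2}=(1_{m\act X}\act r_-^\dag)y$.
Now use $r_-r_-^\dag\leq d$.
\end{proof}

For a von Neumann algebra $A$, let $\Bim(A)$ be the category of separable Hilbert $A$-$A$ bimodules, with Connes fusion $\boxtimes$.

\begin{defn}\label{def:module}
A \emph{type I module} is a nonzero abelian von Neumann algebra $A$ with separable predual, together with a unitary tensor functor $F:\cC\to\Bim(A)$.
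An \emph{equivalence} is an isomorphism of the algebras together with a unitary monoidal natural isomorphism of the functors.
\end{defn}

The corresponding module category consists of the separable right Hilbert $A$-modules, with $m\act U:=m\boxtimes F(U)$, and its towers of algebras are the $\End(m\act X_{n,+})$.
A type I algebra is Morita equivalent to its center, and normal $\dag$-functors between categories of Hilbert modules are given by bimodules \cite{Rie74}.
So this definition agrees with the one in the introduction.

We call the module \emph{semisimple} when $A=\ell^\infty(V)$ is atomic.
Restricting to objects of finite length identifies these with the semisimple module $\Cs$ categories having a countable set $V$ of simples, and $F(U)$ is the bigraded Hilbert space with components $\cM(v\to u\act U)$ \cite{DY13}.
Any semisimple module $\Cs$ category is a direct sum of such modules.

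\subsection{The planar algebra of a measured graph}\label{sec:GPA}

\begin{defn}
A \emph{measured graph} $\Gamma$ consists of a standard Borel space $V=V_+\sqcup V_-$ with the class of a nonzero $\sigma$-finite measure $\nu$, a standard Borel space $E$ of oriented edges, Borel maps $s,t:E\to V$, and a Borel involution $e\mapsto\bar e$ exchanging $s$ and $t$.
We require that every edge joins vertices of opposite parity, that the degrees are bounded, and that the neighbors of a null set form a null set.

A \emph{weighting of modulus $d$} is a Borel function $w:E\to\bbR_{>0}$ satisfying \eqref{eq:fair}.
\end{defn}

Note that \eqref{eq:fair} forces $d^{-1}\leq w\leq d$.
We discard null unions of connected components freely.
We also use without comment that a finite-to-one Borel map sends Borel sets to Borel sets \cite[\S18]{Kec95}.

Let $P_{n,\pm}$ be the space of paths of length $n$ starting in $V_\pm$.
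Two paths, possibly of different lengths, are \emph{parallel} if they have the same source and the same target.
Let $H_{n,\pm}$ be the Hilbert space of functions on $P_{n,\pm}$ with norm
\[
\|\xi\|^2=\int_V\sum_{t(p)=v}|\xi(p)|^2\dd\nu(v).
\]
It is an $L^\infty(V)$-bimodule, with left action through $s$ and right action through $t$.
Concatenation of paths identifies $H_{n,\pm}$ with the $n$-fold alternating Connes fusion of $H_{1,\pm}$ and $H_{1,\mp}$.

A bimodule map $x:H_{k,\pm}\to H_{n,\pm}$ commutes with the right action, so it is a measurable field of matrices $x(p,q)$ indexed by paths with a common target.
It also commutes with the left action of a countable separating family of functions, so almost everywhere $x(p,q)=0$ unless $s(p)=s(q)$.
Thus bimodule maps are exactly the \emph{kernels}, i.e., the bounded measurable functions on pairs of parallel paths.
Composition and adjoint are those of matrices, and
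$(x\boxtimes y)(pp',qq')=x(p,q)\,y(p',q')$.

Now fix a weighting, and let $w(p)$ be the product of the weights along a path $p$.
Define cups $H_{0,\pm}\to H_{2,\pm}$ by the kernels
\begin{equation}\label{eq:cups}
v\longmapsto\sum_{s(e)=v}w(e)^{1/2}\,e\bar e.
\end{equation}
By \eqref{eq:fair}, they satisfy the zig-zag equations, and both closed loops equal $d$.
The nested cups are $\sum_p w(p)^{1/2}p\bar p$.
Hence the two transposes of a kernel $x$ have $(\bar q,\bar p)$-entries
\begin{equation}\label{eq:transpose}
\Big(\frac{w(q)}{w(p)}\Big)^{1/2}x(p,q)
\qquad\text{and}\qquad
\Big(\frac{w(p)}{w(q)}\Big)^{1/2}x(p,q).
\end{equation}
They agree exactly when $x$ is \emph{balanced}, meaning that $x(p,q)=0$ unless $w(p)=w(q)$.
Balanced kernels contain the cups and are closed under composition, adjoint, and $\boxtimes$, so they form a strictly pivotal $\dag$-category.

\begin{defn}
The \emph{graph planar algebra} $\GPA(\Gamma,w)_\bullet$ is the shaded planar $\dag$-algebra of this category.
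Its box space $\GPA(\Gamma,w)_{n,\pm}$ consists of the balanced kernels on $H_{n,\pm}$, or equivalently, of the bounded measurable functions on loops $p\bar q$ of length $2n$ and weight one based in $V_\pm$.
\end{defn}

Here we use the usual dictionary between planar algebras and pivotal categories \cite{Gho11,Pen20}, which evaluates a tangle slice by slice and does not need finite dimensionality.
Under it, a planar $\dag$-algebra map $\Phi:\cQ_\bullet\to\GPA(\Gamma,w)_\bullet$ is the same as a strict tensor $\dag$-functor from $\cC_X$ to balanced kernels which sends $X_{n,\pm}$ to $H_{n,\pm}$ and $r_\pm$ to \eqref{eq:cups}.
Closing all strands to the right gives
\begin{equation}\label{eq:traceformula}
\Tr(x)=\sum_{s(p)=v}w(p)\,\Phi(x)(p,p)
\qquad\text{for }x\in\cQ_{n,\pm}\text{ and almost every }v\in V_\pm.
\end{equation}
Applying this to $x^\dag x$ shows that every such $\Phi$ is injective.

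\begin{defn}
A \emph{gauge equivalence} from $(\Gamma,w,\Phi)$ to $(\Gamma',w',\Phi')$ is a parity preserving isomorphism $L^\infty(V)\cong L^\infty(V')$, together with unitary bimodule maps $u_\pm:H_{1,\pm}\to H'_{1,\pm}$ whose alternating tensor powers carry cups to cups and conjugate $\Phi$ to $\Phi'$.
\end{defn}

Concretely, this is a measurable unitary change of basis on the sets of parallel edges, which preserves weights and is complex conjugated by reversing edges.

\begin{defn}
A \emph{trace} on $(\Gamma,w)$ is a $\sigma$-finite measure $\nu$ in the given class such that
\begin{equation}\label{eq:trace}
\int_V\sum_{s(e)=v}w(e)f(e)\dd\nu(v)=\int_V\sum_{t(e)=v}f(e)\dd\nu(v)
\qquad\text{for all Borel }f\geq0\text{ on }E.
\end{equation}
\end{defn}

On a countable graph, a trace is a \emph{vertex weighting} $\mu:V\to\bbR_{>0}$ with $w(e)=\mu(t(e))/\mu(s(e))$.
One exists if and only if all loops have weight one.
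In that case every kernel is balanced, and we recover $\GPA(\Gamma,\mu)_\bullet$.

\section{The module embedding theorem via measured graphs}

\subsection{The fusion graph of a type I module}\label{sec:fusion}

\begin{prop}\label{prop:fusion}
Let $F:\cC\to\Bim(A)$ be a type I module.
There is a weighted measured graph $(\Gamma,w)$ of modulus $d$ with $A=L^\infty(V)$, and there are bimodule unitaries $F(X)\cong H_{1,+}$ and $F(\overline X)\cong H_{1,-}$ which carry $F(r_\pm)$ to the cups \eqref{eq:cups}.
\end{prop}
\begin{proof}
Write $A=L^\infty(V,\nu)$ for a standard probability space.
The decomposition $1_+\oplus1_-$ gives a partition $V=V_+\sqcup V_-$.
Put $H:=F(X)$, and abbreviate $F(r_\pm)$ to $r_\pm$.

\smallskip\noindent\underline{Step 1: the edges.}
Choose a maximal abelian von Neumann subalgebra of $B(H)$ containing both actions of $A$.
This identifies $H$ with $L^2(E_+,\eta)$ for a standard probability space, with the left and right actions induced by Borel maps $s:E_+\to V_+$ and $t:E_+\to V_-$.
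Preimages of null sets under $s$ and $t$ are null, and $L^\infty(E_+)$ consists of bimodule maps.

\smallskip\noindent\underline{Step 2: the degrees are bounded.}
Apply Lemma \ref{lem:PP} with $m=L^2(V_+)$.
We get a normal positive map $\tau:L^\infty(E_+)\to L^\infty(V_+)$ with
\[
\tau(1)=d,\qquad \tau((a\circ s)f)=a\,\tau(f),\qquad f\leq d\cdot\tau(f)\circ s\quad(f\geq0).
\]
In particular $\tau$ is faithful, so $\kappa(S):=\int\tau(1_S)\dd\nu$ is a finite measure equivalent to $\eta$.
Disintegrate it as $\kappa=\int\kappa_v\dd\nu(v)$, where $\kappa_v$ is carried by $s^{-1}(v)$ and has mass $d$.
For each Borel set $S$, we have $\tau(1_S)(v)=\kappa_v(S)$ almost everywhere.

Take a refining sequence of finite Borel partitions of $E_+$ which separates points.
For almost every $e$, the inequality above gives $\kappa_{s(e)}(S)\geq d^{-1}$ for each of the countably many cells $S$ containing $e$.
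Hence $\kappa_{s(e)}(\{e\})\geq d^{-1}$.
After removing a null set from $E_+$, this holds for all $e$.
Then each fiber of $s$ has at most $d^2$ points.
Moreover, $\kappa_v(S)>0$ exactly when $v\in s(S)$, so a Borel set $S$ is null if and only if $s(S)$ is null.

The left-handed form of Lemma \ref{lem:PP} gives the same conclusions for $t$, after removing another null set.
Let $E_-$ be a copy of $E_+$ with $s$ and $t$ exchanged.
Then $E:=E_+\sqcup E_-$ is the edge space of a measured graph.
The measure $\eta$ has the same null sets as the measure defining $H_{1,+}$, so we may identify $H=H_{1,+}$.

\smallskip\noindent\underline{Step 3: the weights.}
The unweighted cups $c_\pm:v\mapsto\sum_{s(e)=v}e\bar e$ are bounded and satisfy the zig-zag equations, so $H_{1,-}$ is a dual of $H$.
By uniqueness of duals, there is an invertible bimodule map $g:H_{1,-}\to F(\overline X)$ with
\[
r_+=(1\boxtimes g)c_+,\qquad r_-=((g^\dag)^{-1}\boxtimes1)c_-.
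\]
Identifying $F(\overline X)$ with $H_{1,-}$ by the unitary part of $g$, we may assume that $g$ is a positive kernel.
It is then a measurable field of positive matrices of bounded size, indexed by the classes of parallel edges.
So there is a unitary kernel $u$ such that $ugu^\dag$ is diagonal.

Define a unitary kernel on $H_{1,+}$ by $\bar u(e,f):=\overline{u(\bar e,\bar f)}$.
Then $(\bar u\boxtimes u)c_+=c_+$ and $(u\boxtimes\bar u)c_-=c_-$.
Changing our two identifications by $\bar u$ and $u$ therefore replaces $g$ by $ugu^\dag$, and we may assume that $g$ is multiplication by a positive function on $E_-$.
For $e\in E_+$, put $w(e):=g(\bar e)^2$ and $w(\bar e):=g(\bar e)^{-2}$.
Then $r_\pm$ are given by \eqref{eq:cups}, and $r_\pm^\dag r_\pm=d$ gives the second equation of \eqref{eq:fair} almost everywhere.
We discard the components on which it fails.
\end{proof}

We call $(\Gamma,w)$ the \emph{fusion graph} of the module.
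The module is indecomposable exactly when $\Gamma$ is \emph{ergodic}, i.e., every Borel union of components is null or conull.

\begin{rem}
A module is \emph{pivotal} if it has a faithful normal semifinite categorical trace which is compatible with closing strands on the right, as in \cite[\S2.2, (Tr3)]{CHPS}.
This holds if and only if $(\Gamma,w)$ has a trace.
Indeed, an object is a measurable field $m=(m_v)$ of Hilbert spaces, and the categorical traces are $x\mapsto\int\Tr(x_v)\dd\nu(v)$ for the $\sigma$-finite measures $\nu$ in the class.
We have $(m\act X)_v=\bigoplus_{t(e)=v}m_{s(e)}$.
If a positive endomorphism of $m\act X$ has diagonal blocks $x_e$, closing the last strand gives the field $\sum_{s(e)=v}w(e)x_e$.
So compatibility for the generators $X$ and $\overline X$ is \eqref{eq:trace} with $f(e)=\Tr(x_e)$.
\end{rem}

\subsection{The embedding theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
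Let $F$ be a type I module.
Proposition \ref{prop:fusion} and the tensor structure of $F$ give unitaries $F(X_{n,\pm})\cong H_{n,\pm}$.
These turn $F|_{\cC_X}$ into a strict tensor $\dag$-functor $\Phi$ from $\cC_X$ to kernels, which preserves the cups.
It therefore preserves both transposes.
Since the transposes agree in $\cC_X$, \eqref{eq:transpose} shows that every $\Phi(x)$ is balanced.
Thus $\Phi$ is a planar $\dag$-algebra map, and it is injective by \eqref{eq:traceformula}.

Conversely, a triple $(\Gamma,w,\Phi)$ is a tensor $\dag$-functor $\cC_X\to\Bim(L^\infty(V))$.
The target has direct sums and subobjects, so this functor extends to $\cC$, uniquely up to unitary monoidal isomorphism.
Hence every triple arises from a module, and determines that module.

It remains to compare the two notions of equivalence.
A unitary monoidal natural isomorphism is determined by its components $u_+$ and $u_-$ at $X$ and $\overline X$.
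A pair of unitaries $u_\pm$ arises in this way exactly when its tensor powers intertwine the images of all morphisms of $\cC_X$.
These morphisms are generated by the $\cQ_{n,\pm}$, the cups, and their adjoints.
So the condition is precisely that $u_\pm$ is a gauge equivalence.
\end{proof}

\begin{rem}\label{rem:leaves}
Choose bases for the morphism spaces of $\cC_X$, and Borel representatives for their images under $\Phi$.
That $\Phi$ is a cup preserving tensor $\dag$-functor is expressed by countably many identities between these kernels.
Each identity is \emph{local}: at a vertex $v$, it involves finitely many entries, indexed by paths in a ball of fixed radius about $v$.
After discarding a null union of components, all the identities hold everywhere.
Then $\Phi$ restricts to an embedding for each connected component, so each component is the fusion graph of a semisimple module.
\end{rem}

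\subsection{Arbitrary modules and covers}\label{sec:covers}

Let $\cM$ be any nonzero right $\cC$-module $\Cs$ category.
The following construction is a categorical form of Popa's passage from a subfactor to an atomic representation \cite{Pop21}.

The \emph{representations} of $\cM$, i.e., the contravariant $\dag$-functors from $\cM$ to Hilbert spaces, form a $\Ws$ category with direct sums and subobjects \cite{GLR85}.
It is a right $\cC$-module under $(\pi\act U)(m):=\pi(m\act\overline U)$.
It has irreducible objects, by the GNS construction for pure states.
If $\pi$ is irreducible, then by Lemma \ref{lem:PP}, each nonzero projection $x$ in the von Neumann algebra $\End(\pi\act X)$ has $\tau(x)\geq d^{-1}$.
So this algebra is finite dimensional, and similarly for $\overline X$.
Thus the representations of finite length form a semisimple module.

We call its fusion graph the \emph{discrete fusion graph} of $\cM$.
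It is locally finite, so its components are countable.
When $\cM$ is semisimple, Frobenius reciprocity identifies it with the fusion graph of $\cM$, and we work with $\cM$ itself.

\begin{proof}[Proof of Corollary \ref{cor:B}]
The component $\Gamma$ is the fusion graph of an indecomposable semisimple module, so Theorem \ref{thm:A} provides $w$ and the embedding.

Fix a vertex $v_0$, and let $\Lambda\subset\bbR_{>0}$ be the group of weights of loops at $v_0$.
Consider the graph on $V\times\bbR_{>0}$ with an edge from $(s(e),\lambda)$ to $(t(e),\lambda w(e))$ for each $e$ and $\lambda$.
Let $\widetilde\Gamma$ be the component of $(v_0,1)$, and put $\mu(v,\lambda):=\lambda$.
Then $\widetilde\Gamma\to\Gamma$ is a Galois cover with group $\Lambda$, and $\mu$ is a vertex weighting for the pullback of $w$.

Let $p$ and $q$ be paths in $\Gamma$ with a common source, and lift them from a common vertex.
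The lifts are parallel if and only if $p$ and $q$ are parallel and $w(p)=w(q)$.
Hence pullback is a bijection from balanced kernels on $\Gamma$ to $\Lambda$-invariant kernels on $\widetilde\Gamma$.
By unique path lifting, it preserves composition, adjoints, tensor products, and cups.
Finally, $\Lambda$ is trivial exactly when $(\Gamma,w)$ has a trace.
\end{proof}

\section{Semisimple modules and vertex weightings}

\subsection{Bounds on the weights of loops}

In this subsection, $(\Gamma,w,\Phi)$ corresponds to an indecomposable semisimple module.

\begin{prop}\label{prop:holonomy}
If $\gamma$ is a loop of length $2n$ in $\Gamma$, then $w(\gamma)\leq D(Y)$ for some simple summand $Y$ of $X_{2n,+}$.
\end{prop}
\begin{proof}
After rotating $\gamma$, we may assume it is based at $v\in V_+$.
Put $\lambda:=w(\gamma)$, and let $K_k$ be the span of the loops at $v$ of length $2nk$ and weight $\lambda^k$.
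Since $\Phi$ takes balanced values, $\cQ_{2nk,+}$ acts unitally on $K_k$.

As $K_1\neq0$, there is a minimal projection $y\in\cQ_{2n,+}$ fixing a nonzero vector $\xi\in K_1$.
Let $Y$ be the image of $y$.
The $k$-fold concatenation of $\xi$ is a nonzero vector of $K_k$ fixed by $y^{\otimes k}$.
So some minimal projection $z\leq y^{\otimes k}$ acts nontrivially on $K_k$.
All terms of \eqref{eq:traceformula} for $z$ are nonnegative, so
\[
\Tr(z)\geq\lambda^k\operatorname{rank}(\Phi(z)|_{K_k})\geq\lambda^k.
\]
Now take $k$-th roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Applying Proposition \ref{prop:holonomy} to a loop and to its reverse, we see that all loops have weight one.
It remains to check the hypothesis when $d\leq2$.
Each simple summand of $X_{n,+}$ is a summand of the image of a Jones-Wenzl projection on at most $n$ strands, and so has dimension at most $n+1$.
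\end{proof}

\begin{ex}
The bound in Proposition \ref{prop:holonomy} is attained.
Let $d=q+q^{-1}$ with $q>1$, and join two vertices by two edges of weights $q$ and $q^{-1}$.
This gives a $\TLJ(d)$-module having a loop of length $2$ and weight $q^2$, while the nontrivial simple summand $Y$ of $X\otimes\overline X$ has $D(Y)=q^2$.
Here $\widetilde\Gamma$ is the bi-infinite line with $\mu(j)=q^j$.
\end{ex}

The next lemma is well known to experts; compare \cite{DY15}.
It shows that amenable planar algebras have no such finite examples.

\begin{lem}\label{lem:norm}
A countable graph with a weighting of modulus $d$ has norm at most $d$.
If $\cQ_\bullet$ is amenable, then the fusion graph $\Gamma$ has norm $d$, and if moreover $\Gamma$ is finite, then the module is pivotal.
\end{lem}
\begin{proof}
Write $\Gamma$ also for the adjacency operator.
For real $\xi\in\ell^2(V)$, \eqref{eq:fair} gives
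\[
d\|\xi\|^2-\langle\Gamma\xi,\xi\rangle=\frac12\sum_{e}\big(w(e)^{1/2}\xi(s(e))-w(e)^{-1/2}\xi(t(e))\big)^2.
\]
Hence $\|\Gamma\|\leq d$.
If $\Gamma$ is finite and connected of norm $d$, the same identity shows that its Frobenius-Perron vector is a vertex weighting for $w$.
By \eqref{eq:traceformula}, $\cQ_{n,+}$ injects into the functions on loops of length $2n$ at one vertex, so $\dim\cQ_{n,+}\leq\|\Gamma\|^{2n}$.
Finally, $(\dim\cQ_{n,+})^{1/2n}$ converges to the norm of the principal graph.
\end{proof}

\subsection{Examples from wreath products}

Our non-pivotal modules come from the following construction.
It is modeled on the inductive limits of Doplicher and Roberts \cite{DR89}, and on Wang's ergodic actions on Cuntz algebras \cite{Wan99}.

\begin{lem}\label{lem:ray}
Let $\cD$ be a unitary tensor category.
Suppose $Y\in\cD$ has $d(Y)>1$, and all its tensor powers are simple.
Then there is an indecomposable semisimple right $\cD$-module $\Cs$ category $\cN$ with a simple object $m$ such that $m\act Y\cong m$.
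This module is not pivotal.
\end{lem}
\begin{proof}
Take $\cD$ strict.
Define a $\dag$-category with an object $[U]$ for each $U\in\cD$, and
\[
\cN([U]\to[U']):=\bigoplus_{k\in\bbZ}\ \varinjlim_n\ \cD(Y^{\otimes n}\otimes U\to Y^{\otimes(n+k)}\otimes U'),
\]
where the connecting maps are the injections $x\mapsto1_Y\otimes x$.
Composition and $\dag$ are computed in $\cD$ for large $n$, and $\cD$ acts by tensoring on the right.

For simple $Z$ and $Z'$, the dimension of $\cD(Z\otimes U\to Z'\otimes U')$ is the multiplicity of $Z'$ in $Z\otimes U\otimes\overline{U'}$, and also that of $Z$ in $Z'\otimes U'\otimes\overline U$.
Comparing quantum dimensions, the summand of degree $k$ above has dimension at most $d(U)d(U')d(Y)^{-|k|}$.
So all morphism spaces are finite dimensional, and $m:=[1]$ has $\End(m)=\bbC$.

If $x=\sum_kx_k$, the degree zero part of $x^\dag x$ is $\sum_kx_k^\dag x_k$, which vanishes only when $x=0$.
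A finite dimensional $*$-algebra with this property is a $\Cs$ algebra.
Since direct sums exist, we have a $\Cs$ category, and adding subobjects makes it semisimple.
It is generated by $m$.
The identity of $Y^{\otimes(n+1)}$ defines a unitary $m\act Y\to m$ of degree one.
A module trace would therefore satisfy $\Tr(1_m)=d(Y)\Tr(1_m)$, which is impossible.
\end{proof}

Suppose $W$ generates a unitary tensor category $\cD$ and contains the unit.
Let $\cC$ be the category of $2\times2$ matrices over $\cD$, and let $X$ be the copy of $W$ in $\cC_{+-}$.
Then $X$ generates $\cC$, and we get a subfactor planar algebra $\cQ(\cD,W)_\bullet$ with $d=d(W)$.
A $\cD$-module $\cN$ gives the $\cC$-module $\cN\oplus\cN$.
In its fusion graph, the number of edges from $u_+$ to $v_-$ is the multiplicity of $v$ in $u\act W$.

Given a unitary fusion category $\cE$ and a countable group $B$, the \emph{wreath product} $\cE\wr B$ is the crossed product of the restricted Deligne product of copies of $\cE$ indexed by $B$, by the translation action of $B$.
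Its simple objects are the pairs $(z,b)$, where $b\in B$ and $z:B\to\Irr(\cE)$ is trivial outside a finite set $\supp z$.
We have
\[
(z,b)\otimes(z',b')=(z\otimes(b\cdot z'),bb'),
\qquad
d(z,b)=d(z):=\prod_{c\in B}d(z(c)).
\]
For $\sigma\in\Irr(\cE)$ and $c\in B$, let $\sigma_c$ be the function equal to $\sigma$ at $c$ and trivial elsewhere.

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $\cE$ be an Ising category, and let $\sigma$ be its simple object of dimension $\sqrt2$.
In $\cE\wr\bbZ$, put $Y:=(\sigma_0,1)$.
Then $Y^{\otimes n}=(\sigma_0\otimes\cdots\otimes\sigma_{n-1},n)$ is simple.
Let $\cD$ be the unitary tensor subcategory generated by $W:=1\oplus Y$, and let $\cQ_\bullet:=\cQ(\cD,W)_\bullet$.
Its index is $(1+\sqrt2)^2=3+2\sqrt2$.

We first check amenability.
Let $T$ be right multiplication by $W$ on $\ell^2(\Irr(\cE\wr\bbZ))$.
Put
\[
\rho_N:=\sum_{\supp z\subset[0,N]}d(z)\,z,
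\qquad
\xi_N:=\sum_{b=0}^N(\rho_N,b).
\]
As $\rho_N$ is the regular element of a fusion category containing $\sigma_0,\dots,\sigma_N$, we have $(\rho_N,b)\otimes Y=\sqrt2\,(\rho_N,b+1)$ for $0\leq b\leq N$.
Hence
\[
\frac{\langle T\xi_N,\xi_N\rangle}{\|\xi_N\|^2}=1+\sqrt2\,\frac N{N+1},
\]
and $\|T\|=d$.
The vector $\delta_1$ is cyclic for the left multiplication operators, and hence separating for the $\Cs$ algebra generated by $T$.
So the restriction of $T$ to the reducing subspace $\ell^2(\Irr\cD)$ also has norm $d$.
This restriction is the bipartite adjacency matrix of the principal graph.

Now let $\cN$ and $m$ be as in Lemma \ref{lem:ray}, and let $\Gamma$ be the fusion graph of $\cN\oplus\cN$.
Since $m\act W\cong m\oplus m$, the vertex $m_+$ has exactly two edges, and both go to $m_-$.
Suppose $\cQ_\bullet$ embeds in $\GPA(\Gamma,\mu)_\bullet$ for some $\mu$.
The two edges then have equal weight, which must be $d/2$.
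The projection of $W$ onto $1$ is an element of $\cQ_{1,+}$ of trace $1$.
It acts on the span of the two edges as a projection of some rank $j$, and \eqref{eq:traceformula} gives $1=jd/2$.
This is impossible, since $d>2$.
\end{proof}

\begin{rem}
Quantum dimensions of simple objects lie in $\{1\}\cup[\sqrt2,\infty)$.
So if $X$ is reducible, then $d=2$ or $d\geq1+\sqrt2$.
By Theorem \ref{thm:D}(1), no reducible example has smaller index than the one above.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:D}(3)]
Keep $\cE$ and $\sigma$ as above, and write $1$ for the identity of $B$.
The category $\cD:=\cE\wr B$ is finitely generated.
Choose a generator $W$ containing the unit, and consider $\cQ(\cD,W)_\bullet$.

Fix a finite symmetric generating set of $B$.
As $c$ ranges over this set, the objects $(\sigma_1,c)$ all lie in one tensor power of $W\otimes\overline W$.
If $c_1\cdots c_n$ is a geodesic word, its prefixes are distinct, so $(\sigma_1,c_1)\otimes\cdots\otimes(\sigma_1,c_n)$ is simple of dimension $2^{n/2}$.
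Since $B$ is infinite, $D(X\otimes\overline X)>1$.

If $b\in B$ has infinite order, then all tensor powers of $(\sigma_1,b)$ are simple, and Lemma \ref{lem:ray} gives a non-pivotal module.
Suppose instead that $B$ is a torsion group, and let $Y=(z,b)$ be simple.
Every simple summand of every power of $Y$ has support in the finite set $\langle b\rangle\cdot\supp z$.
These summands have bounded dimension, so $D(Y)=1$, and part (1) applies.
\end{proof}

\section{Traces and finite depth}

To prove Theorem \ref{thm:C}, we must build a non-pivotal module out of an arbitrary infinite principal graph.
We do so on a compact space of limits of that graph.
Every connected component will be pivotal, and the obstruction will lie in the measure class.

\subsection{Compactifying a graph}

Let $\Gamma_0$ be a countable bipartite graph of bounded degree with vertex set $V_0$.
Color its unoriented edges with finitely many colors $i$, so that the edges at each vertex have distinct colors.
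Let $g_i$ be the involution of $V_0$ which moves each vertex along its edge of color $i$, and fixes it if there is none.
This defines an action of the free product $G$ of the groups $\langle g_i\rangle=\bbZ/2$.
Conversely, any $G$-set is a colored graph, in which $v$ and $g_iv$ are joined by an edge of color $i$ whenever they are distinct.

\begin{lem}\label{lem:compact}
Given countably many bounded functions on $V_0$, there is a compact metrizable $G$-space $V$ containing $V_0$ as a dense invariant subset, such that:
\begin{enumerate}
\item the given functions and the parity extend continuously to $V$, and
\item for each $n$, the isomorphism type of the rooted colored ball of radius $n$ about $v$ is a locally constant function of $v\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Since the degrees are bounded, greedy coloring gives for each $n$ a function $\chi_n:V_0\to\bbN$ with finite range which separates distinct vertices at distance at most $n$.
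Take the given functions, the parity, the $\chi_n$, and the indicator functions of points.
Let $V$ be the spectrum of the unital $\Cs$ subalgebra of $\ell^\infty(V_0)$ generated by their $G$-translates.

Only (2) needs proof.
Let $g,h\in G$ have length at most $n$.
The set $\{v\in V:\chi_{2n}(gv)=\chi_{2n}(hv)\}$ is clopen.
The maps $g$ and $h$ agree on its intersection with $V_0$, and so on all of it.
Hence it equals $\{v:gv=hv\}$.
The type of a ball about $v$ is determined by the membership of $v$ in finitely many such sets.
\end{proof}

\subsection{The characterization of finite depth}

\begin{prop}\label{prop:finite}
If $\cQ_\bullet$ has finite depth, then every type I module is pivotal, and every indecomposable one is semisimple.
\end{prop}
\begin{proof}
Represent the module by $(\Gamma,w,\Phi)$ as in Remark \ref{rem:leaves}.
Choose $N$ such that every simple object of $\cC$ occurs in some $X_{k,\pm}$ with $k\leq N$.
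Suppose there is a path of length $n$ from $u$ to $v$.
Some minimal projection of $\cQ_{n,\pm}$ acts nontrivially on the span of such paths.
It is equivalent in $\cC_X$ to a projection in $\cQ_{k,\pm}$ with $k\leq N$.
Applying $\Phi$ to the partial isometry, we find a path of length $k$ from $u$ to $v$.
So all components of $\Gamma$ are finite, and there is a Borel set $T\subset V$ meeting each of them exactly once.

By Theorem \ref{thm:D}(1), applied to each component, all loops have weight one.
Let $\mu(v)$ be the weight of any path from $T$ to $v$.
Then
\[
\nu'(S):=\int_T\ \sum_{v\in S\text{ in the component of }u}\mu(v)\dd\nu(u)
\]
is a $\sigma$-finite measure equivalent to $\nu$.
It satisfies \eqref{eq:trace} because $\mu(s(e))w(e)=\mu(t(e))$.
If $\Gamma$ is ergodic, then every Borel subset of $T$ is null or conull in $T$.
So $\nu$ is carried by a single component.
\end{proof}

\begin{prop}\label{prop:infinite}
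If $\cQ_\bullet$ has infinite depth, then it has an indecomposable type I module which is not pivotal, and whose algebra $A$ is diffuse.
\end{prop}
\begin{proof}
\underline{Step 1: the graph and the embedding.}
Let $(\Gamma_0,w,\Phi)$ correspond to the regular module $1_+\otimes\cC$.
Then $\Gamma_0$ is the principal graph, which is infinite and connected, and all its loops have weight one.
Color its edges as above, so that a path is specified by its source and a word in the colors.
Apply Lemma \ref{lem:compact} to the following functions of $v\in V_0$, each taken to be zero where it is undefined:
\begin{itemize}
\item the weight of the edge of color $i$ leaving $v$, and
\item $\Phi(x)(p,q)$, where $x$ runs through bases of the morphism spaces of $\cC_X$, and $p,q$ are the paths from $v$ with two prescribed words of colors.
\end{itemize}
Their extensions define weights $w$ and kernels $\Phi(x)$ on the graph $\Gamma$ of the $G$-space $V$.

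Every $v\in V$ is a limit of points of $V_0$ whose balls of any given radius eventually agree with that of $v$.
So every local identity passes from $\Gamma_0$ to $\Gamma$ by continuity.
In particular, $\Gamma$ is bipartite, $w$ satisfies \eqref{eq:fair}, and $\Phi$ satisfies the identities of Remark \ref{rem:leaves}.
By Theorem \ref{thm:A}, each $G$-quasi-invariant probability measure on $V$ now gives a type I module.

For the same reason, all components of $\Gamma$ are infinite, and all loops have weight one.
We may thus define $\ell(u,v):=\log w(p)$, where $p$ is any path from $u$ to $v$.
For each $g\in G$, the function $v\mapsto\ell(v,gv)$ is continuous.

\smallskip\noindent\underline{Step 2: a Cantor set.}
We use Glimm's construction \cite{Gli61}, with additional control on $\ell$.
Let $\Omega\subset V$ be a minimal nonempty closed invariant set, and fix a metric on it.
Every orbit in $\Omega$ is dense.
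If $\Omega$ had an isolated point, it would be a single discrete orbit, and hence finite.
Since all orbits are infinite, $\Omega$ has no isolated points.

Put $U_0:=\Omega$.
We choose $h_n\in G$, open subsets $U_n$ of $\Omega$, and points $y_n\in U_n$ for $n\geq 1$, such that, writing $h_\epsilon:=h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}$ for $\epsilon\in\{0,1\}^n$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\overline{U_n}$ and $h_n\overline{U_n}$ are disjoint subsets of $U_{n-1}$,
\item $h_\epsilon\overline{U_n}$ has diameter at most $1/n$ for all $\epsilon\in\{0,1\}^n$, and
\item $y\mapsto\ell(y,h_\epsilon y)$ varies by at most $1/n$ on $\overline{U_n}$ for all $\epsilon\in\{0,1\}^n$.
\end{enumerate}
To do so, pick any $y_n\in U_{n-1}$, then $h_n$ with $h_ny_n\in U_{n-1}\setminus\{y_n\}$, and then a sufficiently small neighborhood $U_n$ of $y_n$.

For $\epsilon\in\{0,1\}^\bbN$, let $\psi(\epsilon)$ be the unique point of $\bigcap_nh_{\epsilon_1\cdots\epsilon_n}\overline{U_n}$.
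By (i) and (ii), $\psi$ is continuous and injective.
Let $T_n$ flip the $n$-th coordinate.
Suppose $n\geq2$ and $\epsilon_n=0$, and put $g:=h_{\epsilon_1\cdots\epsilon_{n-1}}$.
Then there is $y\in\overline{U_n}$ with
\begin{equation}\label{eq:flip}
\psi(\epsilon)=gy,\qquad\psi(T_n\epsilon)=gh_ny.
\end{equation}
We have
\[
\ell(gy,gh_ny)=\ell(y,h_ny)+\big(\ell(h_ny,gh_ny)-\ell(y,gy)\big),
\]
and both $y$ and $h_ny$ lie in $U_{n-1}$.
Setting $a_n:=\ell(y_n,h_ny_n)$, we obtain from (iii) that
\begin{equation}\label{eq:almostconstant}
\big|\ell(\psi(\epsilon),\psi(T_n\epsilon))-a_n\big|\leq\frac2{n-1}
\qquad\text{whenever }\epsilon_n=0.
\end{equation}

\smallskip\noindent\underline{Step 3: the measure class.}
Let $b_n:=2$ if $a_n\leq0$, and $b_n:=1/2$ otherwise, so that $|\log b_n-a_n|\geq\log2$.
Let $\beta=\bigotimes_n\beta_n$ be the product probability measure on $\{0,1\}^\bbN$ with $\beta_n(1)=b_n\beta_n(0)$.
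Choose positive numbers $(t_g)_{g\in G}$ with sum one, and put
\[
\nu:=\sum_{g\in G}t_g\,g_*\psi_*\beta.
\]
This measure is quasi-invariant and has no atoms.
If $S\subset V$ is an invariant Borel set, then $\psi^{-1}(S)$ is invariant under all $T_n$ by \eqref{eq:flip}, which also holds for $n=1$.
By Kolmogorov's zero-one law, $\nu(S)=\beta(\psi^{-1}(S))\in\{0,1\}$.
So the module defined by $\nu$ is indecomposable, and its algebra is diffuse.

\smallskip\noindent\underline{Step 4: there is no trace.}
Suppose $\nu'$ is a trace in the class of $\nu$.
Apply \eqref{eq:trace} to the indicator function of the edges of color $i$ leaving a Borel set $S$.
This gives
\[
\nu'(gS)=\int_S\exp\ell(v,gv)\dd\nu'(v)
\]
for $g=g_i$, and hence for all $g\in G$ by the chain rule.
Since $\psi_*\beta\ll\nu'$, it has a density $f$, and $\varphi:=\log(f\circ\psi)$ is finite $\beta$-almost everywhere.

Fix $n\geq2$ and a cylinder $C$ on which $\epsilon_1,\dots,\epsilon_n$ are constant and $\epsilon_n=0$.
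By \eqref{eq:flip}, there is a single $k\in G$ with $\psi\circ T_n=k\circ\psi$ on $C$.
For Borel $S\subset C$, the equality $\beta(T_nS)=b_n\beta(S)$ reads
\[
\int_{\psi(S)}f(kv)\exp\ell(v,kv)\dd\nu'(v)=b_n\int_{\psi(S)}f(v)\dd\nu'(v).
\]
So the integrands agree almost everywhere on $\psi(C)$.
Combining this with \eqref{eq:almostconstant}, we get
\[
|\varphi(T_n\epsilon)-\varphi(\epsilon)|\geq\log2-\frac2{n-1}
\]
for $\beta$-almost every $\epsilon$ with $\epsilon_n=0$.
This set has measure at least $1/3$.

On the other hand, $\varphi\circ T_n-\varphi\to0$ in measure.
Indeed, this is clear for functions of finitely many coordinates, such functions approximate $\varphi$ in measure, and $(T_n)_*\beta\leq2\beta$ for all $n$.
This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:finite}, (1) implies (2) and (3).
By Proposition \ref{prop:infinite}, if (1) fails, then (2) and (3) both fail.
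\end{proof}

\subsection{Traces of finite mass}

In finite depth, the target graph is finite.
The natural substitute in infinite depth would be a measured graph with a trace of finite total mass.
We finish by finding the moduli for which such graphs exist.
The answer is the set of graph norms which appears in Popa's restrictions on the Jones index \cite[Thm.~1.1]{Pop21}.

\begin{prop}
Let $d\geq1$.
There is a weighted measured graph of modulus $d$ with a trace of finite mass if and only if $d$ is a limit of norms of finite graphs.
\end{prop}
\begin{proof}
Suppose $\|\Gamma_k\|\to d$, where we may take the finite graphs $\Gamma_k$ connected and bipartite.
Let $\nu_k$ be the Frobenius-Perron vector of $\Gamma_k$ with sum one, and let $w$ be the associated weighting.
Apply Lemma \ref{lem:compact} to $\bigsqcup_k\Gamma_k$ and its weights, and let $\nu$ be a weak$^*$ cluster point of the measures $\nu_k$ on $V$.
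Let $w_i(v)$ be the weight of the edge from $v$ to $g_iv$, or $1$ if $g_iv=v$.
This function is continuous, so the identity
\[
\int f(g_iv)\,w_i(v)\dd\nu_k(v)=\int f\dd\nu_k\qquad(f\in C(V))
\]
passes to $\nu$.
Hence $\nu$ is quasi-invariant and satisfies \eqref{eq:trace}.
The continuous function $v\mapsto\sum_{s(e)=v}w(e)$ equals $\|\Gamma_k\|$ on $\Gamma_k$, so it equals $d$ almost everywhere for $\nu$.

For the converse, we use two facts about graph norms.
Every number at least $\theta:=(2+\sqrt5)^{1/2}$ is a limit of norms of finite graphs \cite{She89}.
A finite connected bipartite graph of norm less than $\theta$ is a cycle or a tree with at most four leaves \cite{CDG82}, \cite[\S1.4 and App.~I]{GHJ89}.

Let $\nu$ be a trace of mass one on $(\Gamma,w)$.
By the first fact, we may assume $d<\theta$.
Let $\delta$ be the supremum of the norms of the finite subgraphs of $\Gamma$, so $\delta\leq d$ by Lemma \ref{lem:norm}.
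By the second fact, balls of radius $n$ have at most $4n+1$ vertices.
By Cauchy-Schwarz, the number $(\Gamma^n1)(v)$ of paths of length $n$ from $v$ is at most $(4n+1)^{1/2}\delta^n$.
Taking $f=h\circ s$ in \eqref{eq:trace} gives $\int\Gamma h\dd\nu=d\int h\dd\nu$.
Therefore
\[
d^n=\int\Gamma^n1\dd\nu\leq(4n+1)^{1/2}\delta^n
\]
for all $n$, and $d=\delta$.
\end{proof}

Graph norms omit an interval immediately above $2$ \cite[App.~I]{GHJ89}.
For $d$ in this interval, no type I module of $\TLJ(d)$ has a trace of finite mass, so this form of finiteness cannot be retained in general.

{\footnotesize
\begin{thebibliography}{GMPPS18}

\bibitem[BMPS12]{BMPS} S.~Bigelow, S.~Morrison, E.~Peters, and N.~Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. \textbf{209} (2012).

\bibitem[CDG82]{CDG82} D.~Cvetkovi\'c, M.~Doob, and I.~Gutman, \emph{On graphs whose spectral radius does not exceed $(2+\sqrt5)^{1/2}$}, Ars Combin. \textbf{14} (1982).

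\bibitem[Che24]{Che24} Q.~Chen, \emph{Standard $\lambda$-lattices, rigid $\Cs$ tensor categories, and (bi)modules}, Doc. Math. \textbf{29} (2024), arXiv:2009.09273.

\bibitem[CHPS18]{CHPS} D.~Coles, P.~Huston, D.~Penneys, and S.~Srinivas, \emph{The module embedding theorem via towers of algebras}, arXiv:1810.07049.

\bibitem[DR89]{DR89} S.~Doplicher and J.~E. Roberts, \emph{A new duality theory for compact groups}, Invent. Math. \textbf{98} (1989).

\bibitem[DY13]{DY13} K.~De~Commer and M.~Yamashita, \emph{Tannaka-Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory}, Theory Appl. Categ. \textbf{28} (2013).

\bibitem[DY15]{DY15} K.~De~Commer and M.~Yamashita, \emph{Tannaka-Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem[GHJ89]{GHJ89} F.~Goodman, P.~de~la Harpe, and V.~F.~R. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

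\bibitem[Gho11]{Gho11} S.~K. Ghosh, \emph{Planar algebras: a category theoretic point of view}, J. Algebra \textbf{339} (2011).

\bibitem[Gli61]{Gli61} J.~Glimm, \emph{Locally compact transformation groups}, Trans. Amer. Math. Soc. \textbf{101} (1961).

\bibitem[GLR85]{GLR85} P.~Ghez, R.~Lima, and J.~E. Roberts, \emph{$\Ws$-categories}, Pacific J. Math. \textbf{120} (1985).

\bibitem[GMPPS18]{GMPPS} P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, and N.~Snyder, \emph{The Extended Haagerup fusion categories}, arXiv:1810.06076.

\bibitem[JM25]{JM25} C.~Jones and E.~McGovern, \emph{Centralizers of discrete Temperley-Lieb-Jones subfactors}, arXiv:2510.12675.

\bibitem[Jon99]{Jon99} V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[Jon00]{Jon00} V.~F.~R. Jones, \emph{The planar algebra of a bipartite graph}, Knots in Hellas '98, World Scientific, 2000.

\bibitem[JP11]{JP11} V.~F.~R. Jones and D.~Penneys, \emph{The embedding theorem for finite depth subfactor planar algebras}, Quantum Topol. \textbf{2} (2011).

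\bibitem[Kec95]{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[LR97]{LR97} R.~Longo and J.~E. Roberts, \emph{A theory of dimension}, $K$-Theory \textbf{11} (1997).

\bibitem[MW10]{MW} S.~Morrison and K.~Walker, \emph{The graph planar algebra embedding theorem}, preprint, 2010.

\bibitem[Pen18]{Pen20} D.~Penneys, \emph{Unitary dual functors for unitary multitensor categories}, arXiv:1808.00323.

\bibitem[Pin11]{Pin11} C.~Pinzari, \emph{Growth rates of dimensional invariants of compact quantum groups and a theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer}, arXiv:1101.4534.

\bibitem[Pop21]{Pop21} S.~Popa, \emph{$\Ws$-representations of subfactors and restrictions on the Jones index}, arXiv:2112.15148.

\bibitem[Rie74]{Rie74} M.~A. Rieffel, \emph{Morita equivalence for $\Cs$-algebras and $\Ws$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974).

\bibitem[She89]{She89} J.~B. Shearer, \emph{On the distribution of the maximum eigenvalue of graphs}, Linear Algebra Appl. \textbf{114/115} (1989).

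\bibitem[Wan99]{Wan99} S.~Wang, \emph{Ergodic actions of universal quantum groups on operator algebras}, Comm. Math. Phys. \textbf{203} (1999).

\end{thebibliography}
}
\end{document}
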